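\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vv}{\langle v\rangle}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\FA}{\mathbf{A}}
\newcommand{\FB}{\mathbf{B}}
\newcommand{\FP}{\mathbf{P}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
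\newcommand{\ind}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[The Vlasov-Poisson-Landau system with small entropy]{The Vlasov-Poisson-Landau System in $\R^3_x$ with Small Relative Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global existence and convergence to equilibrium for the two-species Vlasov-Poisson-Landau system in $\R^3_x$, for all measurable data $0\le F_0\le M\vv^{-k}$, $k>5$, whose relative entropy and field energy are small in terms of $M$. The data may have large amplitude and may contain vacuum. We prove uniqueness when $k>9$ and the data are bounded below for $|v|\le1$. For localized data the electric field decays like $t^{-2}$ in $L^\infty$ and like $t^{-5/4}$ in $L^2$. The second rate is sharp whenever the two masses differ.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

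\section{Introduction}

We study a plasma of ions ($s=+$) and electrons ($s=-$), whose densities $F_s(t,x,v)\ge0$, with $x,v\in\R^3$, solve
\begin{equation}\label{vpl}
\pa_tF_s+v\cdot\na_xF_s+\frac{e_s}{m_s}E\cdot\na_vF_s=Q_s(F),\qquad F(0)=F_0 .
\end{equation}
The masses $m_\pm>0$ and the charges $e_+>0>e_-$ are arbitrary. Collisions are described by the Landau operator
\[
Q_s(F)=\sum_{r=\pm}\frac{c_{sr}}{m_s}\na_v\cdot\int_{\R^3}\Phi(v-v_*)\Big\{\frac{F_r(v_*)\na F_s(v)}{m_s}-\frac{F_s(v)\na F_r(v_*)}{m_r}\Big\}dv_*,
\]
with constants $c_{sr}=c_{rs}>0$ and the Coulomb kernel $\Phi(z)=|z|^{-1}(I-z\otimes z/|z|^2)$. The charge, the current and the field are
\[
\rho[F]=\sum_se_s\int F_s\,dv,\qquad j[F]=\sum_se_s\int vF_s\,dv,\qquad E[F]=-\na_x\phi=\frac{x}{4\pi|x|^3}*\rho .
\]
We fix a neutral Maxwellian and measure the perturbation without a Gaussian weight:
\[
\mu_s=n_s\Big(\frac{m_s}{2\pi}\Big)^{3/2}e^{-m_s|v|^2/2},\qquad \sum_se_sn_s=0,\qquad f=F-\mu .
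\]
The only quantity that we assume to be small is the free energy
\[
\CH(F)=\sum_s\iint\eta_s\,dxdv+\frac12\int|E|^2dx,\qquad \eta_s=F_s\log\frac{F_s}{\mu_s}-F_s+\mu_s .
\]
We speak of the \emph{symmetric case} when $m_+=m_-$, $e_+=-e_-$ and all $c_{sr}$ are equal.

\subsection{Earlier Results and the Method}
Guo \cite{G0} proved the stability of $\mu$ on the torus. In the whole space, Strain and Zhu \cite{SZ} treated the symmetric case when $\mu^{-1/2}f_0$ is small in a weighted $H^3_{x,v}$ space and in $L^2_vL^1_x$, and $E_0$ is small in $L^2$. They obtained the rate $t^{-3/4}$ for the solution and $t^{-5/4+\ep}$ for $\|\pa_t\phi\|_\infty+\|\na_x\phi\|_\infty$. For one species see \cite{DYZ}. Y.~Wang \cite{W} lowered the regularity to $H^2_{x,v}$ and removed the $L^1_x$ condition. He also showed that in the symmetric case the field decays as fast as on the torus.

Less regular solutions were constructed in bounded domains in \cite{DGO}, and for potentials harder than the Coulomb one in \cite{DD}. Cao, Deng and Li \cite{CDL} allowed polynomial tails, for small $H^2_{x,v}$ data on the torus or on a union of cubes, and left the whole space open. All these results require small amplitude. Large data with small entropy have been treated for cutoff Boltzmann models \cite{DHWY,JWX}, following \cite{G2}. For the Landau equation without field, bounded data give local solutions \cite{HST}. Uniqueness for large data is known when the data have a modulus of continuity \cite{HST,HW}, and for uniformly continuous solutions with $k\ge44$ \cite{WW}.

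We do not build the solution by a weighted Sobolev energy method. The free energy decreases, so $f$ stays small in $L^2$. A De Giorgi iteration then shows that vacuum disappears. It closes although the diffusion is degenerate, because the degenerate set is controlled by a velocity average. After that, the H\"older estimate of \cite{GIMV} makes $f$ uniformly small for bounded $v$. Related uses of regularization appear in \cite{KGH,SS}.

At large velocities the collisional damping has size only $|v|^{-3}$. We compare $F_s$ with a power of the particle energy, a relative of the weights in \cite{G0,CDL}. The error is $|\pa_t\phi||v|^{-2}$, so it is enough to have
\[
\int^\infty\|\pa_t\phi(t)\|_\infty^3\,dt<\infty,
\]
whereas the first power is needed in \cite{G0,SZ,W}. For $k>5$ this integral is controlled by the entropy dissipation. Thus global existence requires no decay rate. Uniqueness rests on a gain of a power of $t$ for velocity averages over short time intervals.

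\subsection{Notation}
We write $\|\cdot\|_p$ for $L^p$ norms in $(x,v)$ or in $x$, and $|\cdot|_p$ for $L^p$ norms in $v$. With $\vv=(1+|v|^2)^{1/2}$ we set $\|u\|_{p,l}=\|\vv^lu\|_p$ and $|u|_{p,l}=|\vv^lu|_p$. Balls centered at the origin are denoted by $B_R$, and $|u|_B=|u|_{L^2(B_1)}$. Also $Z_1=L^2_v(L^1_x)$ and $u^+=\max(u,0)$. Inequalities between pairs hold for each component. The Fourier transform in $x$ is $\hat u(\xi)=\int e^{-ix\cdot\xi}u\,dx$, and $(\cdot\mid\cdot)$ is the Hermitian product. The letters $C$ and $\la$ stand for large and small positive constants, which may always depend on the physical parameters and on $k$.

A \emph{weak solution} on $[0,T]$ is a pair $F\ge0$, weakly continuous in $t$, for which $\|F\|_{\infty,k}+\|f\|_{2,3}+\|E\|_2$ is bounded and \eqref{vpl} holds in distributions, all derivatives being placed on the test function and on $\Phi$. It is an \emph{energy solution} if also $\na_vF\in L^2_{\rm loc}([0,T]\times\R^6)$. Weak solutions satisfy $\pa_t\rho+\na_x\cdot j=0$. With $\phi=-\Delta^{-1}\na\cdot E$ this gives
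\begin{equation}\label{amp}
\pa_t\phi=\Delta^{-1}\na\cdot j,\qquad \pa_tE=-\na\Delta^{-1}\na\cdot j .
\end{equation}

\subsection{Main Theorem}

\begin{theorem}\label{main}
Let $k>5$, and let $M$ be any constant with $\mu\le M\vv^{-k}$. There is $\ep=\ep(k,M)>0$ such that, if $F_0$ is measurable and
\[
0\le F_0\le M\vv^{-k},\qquad \CH(F_0)\le\ep,
\]
then \eqref{vpl} has a global weak solution with
\begin{gather}
0\le F\le 4\cdot3^{k/2}M\vv^{-k},\qquad \CH(F(t))\le\CH(F_0),\label{bound}\\
\lim_{t\to\infty}\big(\|f(t)\|_{\infty,l}+\|\pa_t\phi(t)\|_\infty+\|\na_x\phi(t)\|_\infty\big)=0\quad\text{for all }l<k.\label{conv}
\end{gather}

(1) If $k>9$ and $F_0\ge\de$ on $\R^3\times B_1$ for some $\de>0$, then $F$ is an energy solution, and it is the only one with data $F_0$.

(2) If $\|F_0\|_{\infty,l}<\infty$ for all $l$, then $\sup_{t\ge1}\|\pa^\gamma_{x,v}F(t)\|_{\infty,l}<\infty$ for all $\gamma$ and $l$.

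(3) If, in addition to the hypothesis of (2), $\vv^lf_0\in Z_1$ for all $l$, then for all $l$ and $t\ge1$, with constants depending on the data,
\begin{gather}
\|f(t)\|_{2,l}\le Ct^{-3/4},\qquad \sup_x|f(t,x)|_{2,l}\le Ct^{-3/2},\label{ratef}\\
\|E(t)\|_2\le Ct^{-5/4},\qquad \|\pa_t\phi(t)\|_\infty+\|\na_x\phi(t)\|_\infty\le Ct^{-2}.\label{rateE}
\end{gather}
In the symmetric case the norms in \eqref{rateE} decay faster than any power of $t$.

(4) Suppose in (3) that $\iint f_{0,\pm}\,dxdv=0$ and $\sum_s\iint m_s|v|^2f_{0,s}\,dxdv+\|E_0\|_2^2\ne0$. Then $\|f(t)\|_2\ge\la t^{-3/4}$ for large $t$. If $m_+\ne m_-$, then also $\|E(t)\|_2\ge\la t^{-5/4}$ for large $t$.
\end{theorem}

\begin{remark}
Since $\eta_s\le f_s^2/\mu_s$, the free energy is bounded by the unweighted, undifferentiated part of the energies in \cite{SZ,W}. The norms in (2) and (3) need not be small. The condition $k>5$ is exactly the one under which $\vv^{-k}$ has finite kinetic energy. Part (4) shows that the fast decay of the field in \cite{W} fails for physical masses, so normalizing the constants is a real restriction.
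\end{remark}

\begin{remark}
We do not prove uniqueness in the presence of vacuum or for $5<k\le9$, and we do not claim that the $L^\infty$ rates are sharp. The Sobolev classes of \cite{SZ,W} contain unbounded functions, to which the theorem does not apply directly.
\end{remark}

Section \ref{sec:local} contains the local theory and Section \ref{sec:lin} the linearized system. In Section \ref{sec:nonlin} we derive the a priori estimates from the entropy inequality. Theorem \ref{main} is proved in Section \ref{sec:proof}, and Appendix \ref{app} contains the averaging lemma.

\section{Local in time solutions}\label{sec:local}

For a pair $G$ put
\[
\FA_s[G]=\sum_r\frac{c_{sr}}{m_s^2}\Phi*G_r,\qquad \FB_s[G]=\sum_r\frac{c_{sr}}{m_sm_r}(\na\cdot\Phi)*G_r,
\]
\[
\beta_s[G]=\frac{e_s}{m_s}E[G]+\FB_s[G],\qquad \CT^G_su=\pa_tu+v\cdot\na_xu+\na_v\cdot(\beta_s[G]u-\FA_s[G]\na_vu).
\]
Then \eqref{vpl} reads $\CT^F_sF_s=0$. We often omit $s$. Since $\na\cdot\Phi=-2z/|z|^3$, the function $-\na_v\cdot\beta_s[G]$ is a positive linear combination of $G_\pm$. Moreover
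\begin{equation}\label{Tmu}
-\CT_s^G\mu_s=\CK_s(G-\mu)+e_sE[G]\cdot v\mu_s,\qquad \CK_su=\na_v\cdot(\FA_s[u]\na\mu_s-\FB_s[u]\mu_s).
\end{equation}
The Cauchy-Schwarz and Hardy-Littlewood-Sobolev inequalities give, for every $l$,
\begin{equation}\label{L2coef}
|\FA[u]|_\infty+|\na_v\FA[u]|_6+|\FB[u]|_6+|\mu^{-1/2}\CK u|_{2,l}\lesssim|u|_{2,3}.
\end{equation}
Splitting the kernel at a suitable radius gives
\begin{equation}\label{pot}
\big\||x|^{-2}*g\big\|_\infty\lesssim\|g\|_q^{q/3}\|g\|_\infty^{1-q/3},\qquad 1\le q<3 .
\end{equation}
This bounds $E$ in terms of $\rho$, $\phi$ in terms of $E$, and $\pa_t\phi$ in terms of $j$.

Define the symmetric matrix $\sigma(v)$ by $\sigma(v)z\cdot z=\vv^{-3}(|z|^2+|v\times z|^2)$.

\begin{lemma}\label{coef}
Let $|g|\le\vv^{-k}$ with $k>5$. Then $|(\Phi*g)z\cdot z|\lesssim\sigma z\cdot z$, $|\na\Phi*g|\lesssim1$, and
\begin{equation}\label{asym}
\Big|\na^i\Phi*g(v)-\na^i\Phi(v)\int g\Big|\lesssim|v|^{-2-i}\qquad(|v|\ge1,\ i=0,1).
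\end{equation}
If $g\ge0$, and $g\ge\de$ on a subset of $B_1$ of measure $\de$, then $\Phi*g\ge\la_\de\,\sigma$.
\end{lemma}

\begin{proof}
We have $\Phi*|g|\lesssim\vv^{-1}I$. Also $\Phi(v-v_*)v\cdot v=\Phi(v-v_*)v_*\cdot v_*$, so $(\Phi*|g|)v\cdot v\lesssim\vv^{-1}$ because $k-2>3$. Splitting $z$ along $v$ and $v^\perp$ gives the first bound, and the second is clear. For \eqref{asym} use the mean value theorem on $|v_*|\le|v|/2$; the remaining region contributes $O(|v|^{2-i-k})$.

Finally, $\Phi(v-v_*)z\cdot z=|v-v_*|^{-3}|(v-v_*)\times z|^2$. For $|z|=1$ the cross product has the length of the distance from $v_*$ to the line $v+\R z$. This distance is at least $|v\times z|-1$ on $B_1$, and at least $\la\sqrt\de$ on half of the given set.
\end{proof}

\begin{lemma}\label{energy}
Let $0\le G\le K\vv^{-k}$ and $|E[G]|\le K$. Suppose that $\CT^G_su=g+\na_v\cdot h$, where $u,\na_vu,g,h\in L^2_{\rm loc}([0,T]\times\R^6)$.

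(1) If $u\in L^2_{t,x,v}$ and $l\ge0$, then, with $C=C(K,l)$,
\[
\|u(t)\|_{2,l}^2+\int_0^t\|\FA^{\frac12}\na_vu\|_{2,l}^2\le e^{Ct}\Big(\|u(0)\|_{2,l}^2+C\int_0^t\big(\|g\|_{2,l}^2+\|\FA^{-\frac12}h\|_{2,l}^2\big)\Big).
\]

(2) If $h=0$, $u^+\in L^2_{t,x,v}$, $u(0)\le0$, and $g\le0$ on $\{u>0\}$, then $u\le0$.
\end{lemma}

\begin{proof}
Locally $(\pa_t+v\cdot\na_x)u\in L^2_{t,x}H^{-1}_v$. Hence $u\in C_tL^2_{\rm loc}$, and localizations of $u$ and $u^+$ are admissible test functions; see \cite[Appendix A]{Deg}. Test with $w^2\zeta^2u$, where $w=\min(\vv,n)^l$ and $\zeta=\chi(x/R^2)\chi(v/R)$ is a cutoff. The functions $\FA$, $\beta$, $\na_v\cdot\beta$ and $\na w/w$ are bounded. After Young's inequality the derivatives of $\zeta$ contribute $O(R^{-1})\|wu\|_2^2$. Let $R\to\infty$, apply Gronwall's inequality and let $n\to\infty$. For (2), test with $\zeta^2u^+$.
\end{proof}

We use two known interior estimates on the cylinders $\mathcal Q_r=(-r^2,0]\times B_{r^3}\times B_r$. In both, the matrix $a$ is bounded and uniformly elliptic, and the constants depend only on the stated bounds for the coefficients.

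\smallskip
\noindent(H) (\cite{GIMV}) If $a,b$ are bounded and measurable, and $u$ is a weak solution of $(\pa_t+v\cdot\na_x)u=\na_v\cdot(a\na_vu)+b\cdot\na_vu+g$ in $\mathcal Q_1$ with $\na_vu\in L^2$, then for some $\alpha>0$
\[
\|u\|_{C^\alpha(\mathcal Q_{1/2})}\lesssim\|u\|_{L^2(\mathcal Q_1)}+\|g\|_{L^\infty(\mathcal Q_1)} .
\]

\noindent(S) (\cite[Theorem 1.1]{HW}, and the interior estimate of \cite{DY}) If $a,b,c\in L^\infty_tC^\alpha_{x,v}$ and $(\pa_t+v\cdot\na_x)u=a:\na_v^2u+b\cdot\na_vu+cu+g$ in $\mathcal Q_1$, then
\[
\|u\|_{L^\infty_tC^{2/3}_{x,v}(\mathcal Q_{1/2})}+\|(\na_vu,\na_v^2u)\|_{L^\infty_tC^{\alpha/3}_{x,v}(\mathcal Q_{1/2})}\lesssim\|u\|_{L^\infty(\mathcal Q_1)}+\|g\|_{L^\infty_tC^\alpha_{x,v}(\mathcal Q_1)} .
\]
Estimate (S) is a priori. When also $\na_v\cdot a\in L^\infty_tC^\alpha_{x,v}$, it extends to the weak solutions in (H). Indeed, a cutoff of $u$ is the $L^2$ limit of the smooth solutions of equations with mollified coefficients, and (H) and (S) apply to these uniformly.

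\begin{proposition}\label{reg}
Let $F$ be an energy solution on $[0,T]$ with $\de\ind_{B_\de}(v)\le F\le K\vv^{-k}$ and $|E|\le K$. Then
\begin{equation}\label{grad}
\|\na_vF(t)\|_{\infty,k-3}\le C(K,\de)\min(t,1)^{-1/2}.
\end{equation}
If moreover $\|F\|_{\infty,l}\le K_l$ for all $l$, then each norm $\|\pa_{x,v}^\gamma F(t)\|_{\infty,l}$ is bounded on $[\tau,T]$, for any $\tau>0$, in terms of $\tau,\de,K$ and the $K_l$.
\end{proposition}

\begin{proof}
We rescale as in \cite{CSS}. Given $(t_0,x_0,v_0)$, let $\tau=\min(t_0,1)$, $S=\sigma(v_0)^{1/2}$ and $r=\frac12\tau^{1/2}\langle v_0\rangle^{-3/2}$. Compose with the map
\[
(t,x,v)\mapsto(t_0+r^2t,\ x_0+r^2tv_0+r^3Sx,\ v_0+rSv).
\]
The new equation has the same form on $\mathcal Q_1$, with diffusion $S^{-1}\FA S^{-1}$, drift $rS^{-1}\beta$ and zeroth order coefficient $r^2\na_v\cdot\beta$. We have $|S|\le1$, $|S^{-1}|=\langle v_0\rangle^{3/2}$, and $\sigma(v)\approx\sigma(v_0)$ for $|v-v_0|\le1$. So (H) applies uniformly, by Lemma \ref{coef}. For $|w|\le1$ it gives
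\[
|F(t_0,x_0+y,v_0+w)-F(t_0,x_0,v_0)|\lesssim\langle v_0\rangle^{6\alpha-k}\big(\tau^{-3/2}|y|+\tau^{-1/2}|w|\big)^\alpha .
\]
Decrease $\alpha$ so that $k-6\alpha>5$, and apply Lemma \ref{coef} to these differences. Note also that $E$ is H\"older continuous in $x$, since $E$ and $\rho$ are bounded. It follows that the rescaled coefficients of the nondivergence form are bounded in $L^\infty_tC^\alpha_{x,v}(\mathcal Q_1)$. Then (S) gives $|\na_vF|\lesssim r^{-1}|S^{-1}|\langle v_0\rangle^{-k}$, which is \eqref{grad}.

For the second claim we iterate, as in \cite{HS}. Say that $u\in\CS$ if, for some $\alpha>0$, each $\vv^lu(t)$ is bounded in $C^\alpha_{x,v}$ for $t$ away from $0$. Rescaling costs only powers of $\vv$, so (S) implies:
\begin{itemize}
\item[($*$)] if $u\in\CS$ and $\CT^Fu\in\CS$, then $\na_vu,\na_v^2u\in\CS$, and $u\in\CS$ with exponent $2/3$.
\end{itemize}
This applies to $F$. Suppose that its conclusion holds for $\pa_x^\gamma F$, $|\gamma|\le n$. Then the $x$ derivatives of the coefficients up to order $n$ are in $C^{2/3}_{x,v}$. Let $\Delta_h$ be a difference in $x$, and let $u=|h|^{-1/2}\Delta_h\pa_x^\gamma F$ with $|\gamma|=n$. In $\CT^Fu$ the quotient falls either on such a derivative of a coefficient, or on $\na_v^i\pa_x^{\gamma'}F$ with $i\le2$ and $|\gamma'|<n$. Hence ($*$) applies uniformly in $|h|\le1$. Thus $\Delta_h^2\pa_x^\gamma F=O(|h|^{7/6})$ with every weight, and $\na_x\pa_x^\gamma F\in\CS$ by interpolation. Repeating the argument with $|h|^{-1}\Delta_h$ gives the conclusion of ($*$) at order $n+1$.

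Since $[\na_v,v\cdot\na_x]=\na_x$, mixed derivatives now follow from ($*$) applied to difference quotients in $v$. We induct on the number of $v$ derivatives and, for each such number, on the number of $x$ derivatives.
\end{proof}

In the next theorem it is important that the time does not depend on $\de$.

\begin{theorem}\label{local}
Let $k>5$ and $\mu\le M\vv^{-k}$. There is $T(M)\in(0,1]$ with the following property. If $\de\ind_{B_1}(v)\le F_0\le M\vv^{-k}$ for some $\de>0$, and $\|f_0\|_{2,3}+\|E_0\|_2\le1$, then there is an energy solution on $[0,T(M)]$ with
\begin{equation}\label{set}
\tfrac\de2\ind_{B_{1/2}}(v)\le F\le2M\vv^{-k},\qquad \|F-\mu\|_{2,3}\le2,\qquad\|E[F]\|_2\le2 .
\end{equation}
Moreover $\|F(t)\|_{\infty,l}\le C(l,M)(1+\|F_0\|_{\infty,l})$ for all $l\ge0$.
\end{theorem}

\begin{proof}
The pairs $G$ satisfying \eqref{set} on $[0,T]$ form a closed convex subset of $L^1(e^{-|x|}dtdxdv)$. For such $G$, \eqref{pot} gives $|E[G]|\le C(M)$. We solve $\CT^GF=0$, $F(0)=F_0$, by applying Lions' theorem to $f=F-\mu$ in the space $\{f,\FA^{1/2}\na_vf\in L^2\}$. The source \eqref{Tmu} is bounded in $\|\cdot\|_{2,3}$. By Lemma \ref{energy} the solution is unique and nonnegative, and $\|f\|_{2,3}\le2$ if $T$ is small. The linear equation conserves charge, so \eqref{amp} gives $\|E[F]\|_2\le2$.

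Put $\overline W=Me^{\Lambda t}\vv^{-k}$ and $\underline W=\de(1-|v|^2-\Lambda t)$. For large $\Lambda=\Lambda(M)$ we have $\CT^G\overline W\ge0$, and $\CT^G\underline W\le0$ where $\underline W>0$. Also $\de\ind_{B_1}\le\mu$, because $f_0\in L^2$. So $(F-\overline W)^+$ and $(\underline W-F)^+$ are at most $|f|$, and Lemma \ref{energy} gives $\underline W\le F\le\overline W$. Hence $F$ satisfies \eqref{set} if $\Lambda T\le1/4$.

The map $G\mapsto F$ has precompact range by (H). It is continuous, since the coefficients converge locally with $G$ and the linear problem has a unique solution. Schauder's theorem provides a fixed point. The last claim follows from the upper barrier with $l$ in place of $k$.
\end{proof}

\begin{theorem}\label{unique}
Let $k>9$. Two energy solutions with the same data $F_0\ge\de\ind_{B_\de}(v)$, $0<\de\le1$, coincide on some interval $[0,T]$ with $T>0$.
\end{theorem}

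\begin{proof}
Call them $F$ and $F'$. The barrier $\de(\de^2-|v|^2-\Lambda t)$ shows that Proposition \ref{reg} applies to both on a short interval $[0,T]$. Let $w=F-F'$ and $Y=\sup_{t\le T}\|w\|_{2,3}$. Then $\|E[w]\|_2\lesssim Y$ by \eqref{amp}, and
\[
\CT^Fw=\na_v\cdot(\FA[w]\na_vF'-\beta[w]F').
\]
Since $|\FA[F]^{-1/2}|\lesssim\vv^{3/2}$, Lemma \ref{energy}, \eqref{L2coef} and \eqref{grad} yield
\begin{equation}\label{Y}
Y^2\lesssim TY^2+\int\vv^{15-2k}\int_0^T\|\FA[w](t,\cdot,v)\|_2^2\,\frac{dt}{t}\,dv .
\end{equation}

The equation can also be written as $(\pa_t+v\cdot\na_x)w=\sum_{|\gamma|\le2}\pa_v^\gamma S_\gamma$. Each $S_\gamma$ is a sum of products of $\FA[F],\na_v\FA[F],\beta[F]$ with $w$, and of $\FA[w],\na_v\FA[w],\beta[w]$ with $F'$. Thus $\|S_\gamma\|_{2,2}\lesssim Y$. Cut off $\Phi$ at distance $\theta\le1$ from the origin, to obtain $\Phi_\theta$ with $\|\Phi_\theta\|_{C^2}\lesssim\theta^{-3}$ and $|\Phi-\Phi_\theta|_2^2\lesssim\theta$. For fixed $v$ apply Lemma \ref{avg} to $\Phi_\theta(v-\cdot)w$. This gives
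\[
\int_0^t\|\FA[w](t',\cdot,v)\|_2^2\,dt'\lesssim t\,(\theta^{-6}t^{1/2}+\theta)Y^2\lesssim t^{15/14}Y^2\qquad\text{for }\theta=t^{1/14}.
\]
We sum over dyadic time intervals in \eqref{Y} and use $2k-15>3$. The result is $Y^2\lesssim T^{1/14}Y^2$, so $Y=0$ for small $T$.
\end{proof}

\section{Linear decay theory}\label{sec:lin}

The first two subsections are stated so that they also apply to the nonlinear problem.

\subsection{Coercivity}
For a pair $G\ge0$ and a pair of vector fields $X_\pm(v)$, let
\[
\CD(G;X)=\frac12\sum_{s,r}c_{sr}\iint G_s(v)G_r(v_*)\frac{|(v-v_*)\times(X_s(v)-X_r(v_*))|^2}{|v-v_*|^3}\,dvdv_* .
\]
The next lemma adapts an argument of Desvillettes \cite{Des}.

\begin{lemma}\label{desv}
If $\de\ind_{B_1}\le G\le K\vv^{-k}$ and $X_+\in L^2(B_1)$, there are a vector $b$ and a scalar $c$ with
\[
\sum_s\int G_s\vv^{-3}|X_s-b-cv|^2dv\le C(K,\de)\,\CD(G;X).
\]
\end{lemma}

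\begin{proof}
Let $Z_s=(v-v_*)\times(X_s(v)-X_+(v_*))$. Then $\int G_s\vv^{-3}\int_{B_1}|Z_s|^2dv_*dv\lesssim\CD$. With $\mathbf e_i$ the standard basis, $\int_{B_1}v_{*i}Z_s\,dv_*$ equals a nonzero constant times $\mathbf e_i\times X_s(v)$, plus an affine function of $v$ that does not depend on $s$. Since $\sum_i\mathbf e_i\times(\mathbf e_i\times X)=-2X$, the inequality follows with a matrix $\mathbf C$ in place of $c$.

Substituting $b+\mathbf Cv$ for $X_+$ in $Z_+$, we then get $\iint_{B_1\times B_1}|(v-v_*)\times\mathbf C(v-v_*)|^2\lesssim\CD$. This quadratic form vanishes only on multiples of $I$. Hence $|\mathbf C-cI|^2\lesssim\CD$ for some $c$.
\end{proof}

For $\CM=\mu_se^{m_s(b\cdot v+c|v|^2/2)}$ with $|b|,|c|\le1/2$ we have
\begin{equation}\label{hardy}
\int\vv^{-1}|g-g_0|^2\CM\,dv\lesssim\int\vv^{-3}|\na g|^2\CM\,dv,
\end{equation}
where $g_0$ is the mean of $g$ on a fixed large ball. Indeed, $-\na\cdot(v\vv^{-3}\CM)\gtrsim\vv^{-1}\CM$ outside that ball. Multiply by $|g-g_0|^2$, integrate by parts, and use Poincar\'e's inequality inside.

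The linearized collision operator is
\[
L_su=\CF_su_s+\CK_su,\qquad \CF_su_s=\na_v\cdot\big(\FA_s[\mu](\na_vu_s+m_svu_s)\big).
\]
It vanishes on the space $\CN$ of pairs
\begin{equation}\label{null}
p_s=\mu_s\big\{a_s+m_sb\cdot v+\tfrac c2(m_s|v|^2-3)\big\}.
\end{equation}
Let $\FP$ be the orthogonal projection onto $\CN$ in $L^2(\mu^{-1}dv)$. It is determined by the two masses, the total momentum and the total energy. Put $u^\perp=u-\FP u$ and $[u]_l=|\mu^{-1/2}u|_{2,l}$. Neutrality gives $j[\FP u]=0$ and $\FP(e_sv\mu_s)=0$. Lemma \ref{desv} with $X_s=m_s^{-1}\na(u_s/\mu_s)$, together with \eqref{hardy}, gives
\begin{equation}\label{coerc}
-\re\sum_s\int\mu_s^{-1}\bar u_sL_su\,dv=\CD(\mu;X)\gtrsim[u^\perp]_{-1/2}^2 .
\end{equation}

For a weight $w$ with $\psi=\na\log w$, integration by parts bounds $\re\int w^2\bar u\,\CF_su$ from above by $\int|wu|^2\{\FA_s[\mu]\psi\cdot(\psi-m_sv)-\frac12\na\cdot\FB_s[\mu]\}$. Since $\FA_s[\mu]v\cdot v\approx|v|^{-1}$ at infinity,
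\begin{equation}\label{weighted}
\re\int w^2\bar u\,\CF_su\,dv\le-\la|wu|_{2,-d}^2+C|u|^2_{L^2(B_C)} .
\end{equation}
Here $d=3/2$ for $w=\vv^l$ with $l>0$, and $d=1/2$ for $w=\vv^l\mu_s^{-1/2}$.

\subsection{Moment equations}
We use interaction functionals as in \cite{DS,SZ}, but with moments supported in $B_1$. Define
\[
\CR(u)^2=\inf_{p\in\CN}\big(|u-p|_B^2+|\rho[u-p]|^2\big),\qquad \nu=\frac{|\xi|^2}{1+|\xi|^2}.
\]

\begin{lemma}\label{macro}
Let $\xi\ne0$. Suppose that $E(t)\in\mathbb C\xi$, $i\xi\cdot E=\rho[u]$ and
\[
\pa_tu_s+i\xi\cdot v\,u_s-e_sE\cdot v\mu_s=S_s .
\]
There is a real quadratic form $I(u)$ with $|I(u)|\lesssim|u|_B^2$ such that, uniformly in $\xi$,
\[
\frac{d}{dt}I(u)+\la\nu\big(|u|_B^2+|E|^2\big)+\la|\rho[u]|^2\lesssim\CR(u)^2+|S|^2_{H^{-3}(B_1)} .
\]
\end{lemma}

\begin{proof}
Choose functions in $C_c^\infty(B_1)$ which, by integration, read off the thirteen coefficients of a polynomial $a+b\cdot v+c|v|^2+\Theta v\cdot v+\Lambda\cdot v|v|^2$, where $\Theta$ is symmetric and trace free. Applied to $u_s/\mu_s$ they define $a_s,b_s,c_s,\Theta_s,\Lambda_s$. Let $b=\sum n_sb_s$, and define $c,\Theta,\Lambda$ in the same way. Comparing $u$ with the minimizer $p$, we find
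\[
|\Theta|+|\Lambda|+\Big|\rho[u]-\sum_se_sn_sa_s\Big|\lesssim\CR,\qquad|u|_B\lesssim\sum_s|a_s|+|b|+|c|+\CR .
\]
Put $\varrho=(1+|\xi|)\CR+|S|_{H^{-3}(B_1)}$, and let ${}^\circ$ denote the symmetric trace free part. The equation shows that
\[
\dot a_s,\qquad \dot b_s+i\xi a_s-e_sE,\qquad\dot\Theta+i(\xi\otimes b)^\circ,\qquad\dot\Lambda+i\xi c
\]
are $O(\varrho)$. Also $|\dot b|+|\dot c|\lesssim|\xi||u|_B+\varrho$, since $E$ cancels in $\dot b$. Hence
\[
I_0=\re\Big\{(\Lambda\mid i\xi c)+(\Theta\mid i\xi\otimes b)+\sum_sn_s(b_s\mid i\xi a_s)\Big\}
\]
satisfies
\[
\dot I_0+|\xi|^2\Big(|c|^2+\sum_sn_s|a_s|^2\Big)+|(\xi\otimes b)^\circ|^2+\re\Big(i\xi\cdot E\Bigm|\sum_se_sn_sa_s\Big)\lesssim\varrho\,(|\xi||u|_B+\varrho).
\]
Since $|(\xi\otimes b)^\circ|^2\ge\frac12|\xi|^2|b|^2$ and $|\rho[u]|=|\xi||E|$, we obtain $\dot I_0+\la|\xi|^2(|u|_B^2+|E|^2)\lesssim\varrho^2$. Take $I=I_0/(1+|\xi|^2)$. Finally, $|\rho[u]|^2=\nu|\rho[u]|^2+\nu|E|^2$ and $|\rho[u]|\lesssim|u|_B+\CR$.
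\end{proof}

\subsection{The linearized system with polynomial weights}
Write $\xi=|\xi|\om$ with $|\om|=1$. For $U=(u,E)$ with $E\in\mathbb C\om$, let
\[
\CL_\xi U=\big(L_su-i\xi\cdot v\,u_s+e_sE\cdot v\mu_s,\ -\om\,(\om\cdot j[u])\big).
\]
The operator $\CL_0$ is obtained by setting $|\xi|=0$ and keeping $\om$. We call $U$ \emph{admissible} if $i\xi\cdot E=\rho[u]$. Note that $\CL_\xi U$ is always admissible. We put $U^\perp=(u^\perp,E)$ and $|U|_{2,l}=|u|_{2,l}+|E|$. The symbol $|\cdot|_*$ stands for $|\cdot|_{2,l'}$ with $l'$ sufficiently large in terms of $l$ and $N$ below.

\begin{theorem}\label{lin}
Let $U_0$ be admissible, $U(t)=e^{t\CL_\xi}U_0$, and $l,N\ge5$. If $|\xi|\ge1$, then
\begin{equation}\label{fast}
|U(t)|_{2,l}\lesssim(1+t)^{-N}|U_0|_* .
\end{equation}
In the symmetric case \eqref{fast} holds for all $\xi$, provided that $u_{0,+}=-u_{0,-}$.

For $0<|\xi|\le1$, let $J=|\FP u_0|_2+|\xi||U_0|_*$ and
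\[
\Psi_i(t)=(1+t)^{-N}|U_0|_*+|\xi|^i(1+|\xi|^2t)^{-N}J .
\]
Then
\begin{gather}
|U|_{2,l}\lesssim\Psi_0,\qquad|U^\perp|_{2,l}\lesssim\Psi_1,\qquad|\om\cdot j[u]|+|E-i\xi\,\Upsilon(\FP u)|\lesssim\Psi_2,\label{low}\\
|\FP u(t)-e^{-it\FP\xi\cdot v}\FP u_0|_2\lesssim|\xi||U_0|_*+t|\xi|^2J.\label{euler}
\end{gather}
Here $\Upsilon(p)=\kappa_+a_++\kappa_-a_-+\kappa_0c$ in the coordinates \eqref{null}. The $\kappa$'s are real constants, and $\kappa_++\kappa_-\ne0$ if $m_+\ne m_-$.
\end{theorem}

\begin{proof}
\textit{Step 1. Gaussian weights.} This step follows \cite[Section 3]{SZ}. By \eqref{coerc},
\[
\frac d{dt}([u]_0^2+|E|^2)+\la[u^\perp]^2_{-1/2}\le0 .
\]
Lemma \ref{macro} applies with right side $C[u^\perp]_{-1/2}^2$.

Let $|\xi|\le1$. Then $\pa_tj=E\sum e_s^2n_s/m_s+O(|\xi||\FP u|_2+[u^\perp]_{-1/2})$, so
\[
-\frac d{dt}\re(j\mid E)+\la|E|^2\lesssim|\xi|^2|\FP u|_2^2+[u^\perp]^2_{-1/2}.
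\]
Also $(\pa_t+i\xi\cdot v-\CF)u^\perp=\CK u^\perp+eE\cdot v\mu+\FP(i\xi\cdot vu)-i\xi\cdot v\FP u$. Hence \eqref{weighted} gives
\[
\frac d{dt}[u^\perp]_l^2+\la[u^\perp]_{l-1/2}^2\lesssim[u^\perp]_{-1/2}^2+|E|^2+|\xi|^2|\FP u|_2^2 .
\]
For $|\xi|\ge1$ we use instead $\frac d{dt}[u]_l^2+\la[u]_{l-1/2}^2\lesssim[u]_{-1/2}^2+|E|^2$.

Adding these inequalities with successively smaller coefficients, we get functionals $\CE_l\approx[u]_l^2+|E|^2$ with $\dot\CE_l+\la\nu\CE_{l-1/2}\le0$. Since $\CE_l^{N+1}\lesssim\CE_{l-1/2}^N\CE_{l+N/2}$, it follows that
\begin{equation}\label{gauss}
\CE_l(t)\lesssim(1+\nu t)^{-N}\CE_{l+N/2}(0).
\end{equation}
The factor $\nu$ is needed only for $\FP u$, and can be replaced by $1$ in two cases. The first is $\xi=0$ with $\FP u_0=0$. The second is that of odd pairs $u_+=-u_-$ in the symmetric case, where $|\FP u|_2\approx|\xi||E|$.

\textit{Step 2. Polynomial weights.} We split the operator as in \cite{CM}. Let $g$ solve
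\[
\pa_tg=(\CF-i\xi\cdot v-K\ind_{B_K})g,\qquad g(0)=u_0,
\]
with $K$ large. By \eqref{weighted} and the same interpolation, $|g(t)|_{2,l}\lesssim(1+t)^{-N-2}|u_0|_*$. For any admissible $V(t)$, the residual $R=\CL_\xi V-\pa_tV$ is admissible, and
\begin{equation}\label{duh}
U(t)=V(t)+e^{t\CL_\xi}(U_0-V(0))+\int_0^te^{(t-t')\CL_\xi}R(t')\,dt' .
\end{equation}

For $|\xi|\ge1$ take $V=(g,E_g)$ with $E_g=-i\xi\rho[g]/|\xi|^2$. The first component of $R$ is $\CK g+K\ind_{B_K}g+eE_g\cdot v\mu$, and it controls the second by admissibility. For $|\xi|\le1$ take $V=(g^\perp,0)$. Then $U_0-V(0)=(\FP u_0,E_0)$ and
\[
R=\big(\CK g+K\ind_{B_K}g+i\xi\cdot v\FP g+\FP\pa_tg,\ -\om(\om\cdot j[g])\big).
\]
In both cases the Gaussian norms of $R$ are at most $C|g|_{2,5}$. So \eqref{gauss} gives
\begin{equation}\label{poly}
|U(t)|_{2,l}\lesssim(1+\nu t)^{-N}|U_0|_* .
\end{equation}
The construction preserves the two special cases, where again $\nu$ may be replaced by $1$. This proves \eqref{fast}.

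\textit{Step 3. Low frequencies.} By Step 2, $(w,E_w)=e^{t\CL_0}U_0^\perp$ decays faster than any power, and $\FP w=0$. Fix $p_0\in\CN$ with $\rho[p_0]=1$, and take $V=(w+(i\xi\cdot E_w)p_0,E_w)$ in \eqref{duh}. Then $R=O(|\xi|(1+t)^{-N-2}|U_0|_*)$ and $U_0-V(0)=O(J)$. So \eqref{poly} gives $|U|_{2,l}\lesssim\Psi_0$. Next,
\begin{equation}\label{perp}
U^\perp(t)=e^{t\CL_0}U_0^\perp-i|\xi|\int_0^te^{(t-t')\CL_0}\big((\om\cdot v\,u(t'))^\perp,0\big)dt' .
\end{equation}
Since $\Psi_i(t')\le(1+t-t')^N\Psi_i(t)$, this gives $|U^\perp|_{2,l}\lesssim\Psi_1$. Now \eqref{euler} follows from $\pa_t\FP u=-i\FP(\xi\cdot vu)$, because $\FP\xi\cdot v$ is self-adjoint on $\CN$.

The same equation gives $|u(t')-\FP u(t)|_{2,l}\lesssim(1+t-t')^{N+1}\Psi_1(t)$. Inserting this in \eqref{perp}, we find
\[
\big|U^\perp-i|\xi|\,\mathcal Z\FP u\big|_{2,l}\lesssim\Psi_2,\qquad \mathcal Zp=-\int_0^\infty e^{t\CL_0}\big((\om\cdot v\,p)^\perp,0\big)dt .
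\]
We have $\CL_0\mathcal Zp=((\om\cdot vp)^\perp,0)$. The second component says that the current of $\mathcal Zp$ is orthogonal to $\om$, so $|\om\cdot j[u]|\lesssim\Psi_2$.

Let $\Upsilon(p)\om$ be the field component of $\mathcal Zp$. The operator $\CL_0$ is real and commutes with $(u(v),E)\mapsto(u(-v),-E)$, so $\Upsilon$ is real and does not depend on $b$. By rotation invariance it does not depend on $\om$.

Finally, let $\bar n=\sum n_s$ and $\bar m=\sum m_sn_s$. Then $(\om\cdot v\mu)^\perp_s=(1-m_s\bar n/\bar m)\,\om\cdot v\mu_s$. The vectors $(1-m_s\bar n/\bar m)_s$ and $(e_s)_s$ in $\R^2$ are both orthogonal to $(n_s)_s$. So the first is $\kappa$ times the second, with $\kappa\neq0$ exactly when $m_+\ne m_-$. Thus $((\om\cdot v\mu)^\perp,0)=\CL_0(0,\kappa\om)$, whence $\mathcal Z\mu=(0,\kappa\om)$ and $\kappa_++\kappa_-=\kappa$.
\end{proof}

The next lemma will carry the low frequencies across the initial layer.

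\begin{lemma}\label{rough}
Let $|\xi|\le1$, $l\ge5$ and $\pa_tU=\CL_\xi U+(S,0)$. Then
\[
\int_0^T|U|_{2,l}^2\,dt\le C_{T,l}\Big(|U_0|_{2,l}^2+\int_0^T|\vv^{l+5}S|_{H^{-2}}^2\,dt\Big).
\]
\end{lemma}

\begin{proof}
Let $(\pa_t+i\xi\cdot v-\CF)w=S$ with $w(0)=0$. Let $\psi$ solve the adjoint equation with source $h$ and $\psi(T)=0$. The coefficients of $\CF$ have bounded derivatives, and $\FA[\mu]\gtrsim\vv^{-3}$. Hence the energy estimate bounds $\psi$ and $\na\psi$ in $L^2_t$, with weight $\vv^{-l-3/2}$, by the $L^2_t$ norm of $|h|_{2,-l}$. The energy estimate for $\na\psi$, with weight $\vv^{-l-3}$, then bounds $\na^2\psi$ with weight $\vv^{-l-9/2}$. By duality, $w$ satisfies the asserted bound. The difference $U-(w,0)$ solves the full system with source $(\CK w,-\om(\om\cdot j[w]))$, and Duhamel's formula applies to it.
\end{proof}

\section{Non-linear entropy inequalities}\label{sec:nonlin}

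Every $F\ge0$ satisfies, for $l\geq 0$,
\begin{equation}\label{L2H}
\|f\|_{2,1+l/2}^2\le C_l(1+\|F\|_{\infty,l})\sum_s\iint\eta_s\,dxdv .
\end{equation}
Indeed, $\eta\ge(\sqrt F-\sqrt\mu)^2$ gives $f^2\le2(F+\mu)\eta$, which suffices where $F\le C\sqrt\mu$. Elsewhere $\eta\gtrsim\vv^2F$ and $f^2\le F^2$.

In this section $F$ is a \emph{regular solution} on $[0,T]$. By this we mean an energy solution with $\CH(F_0)<\infty$, with all norms $\|F\|_{\infty,l}$ bounded, and with a positive lower bound for $|v|\le1/2$. By Proposition \ref{reg} it is smooth in $(x,v)$ for $t>0$. These properties are used only qualitatively. We put
\[
X_s=m_s^{-1}\na_v\log(F_s/\mu_s),\qquad D(t,x)=\CD(F;X).
\]
Since $Q_s=m_s^{-1}\na_v\cdot\sum_rc_{sr}\int\Phi(v-v_*)F_s(v)F_r(v_*)(X_s(v)-X_r(v_*))\,dv_*$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{QD}
|Q(F)|_{H^{-3}(B_1)}\le C(K)\sqrt D\qquad\text{if }F\le K\vv^{-k}.
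\end{equation}

\begin{lemma}\label{entropy}
We have $\CH(F(t))+\int_0^t\!\int D\,dxdt'\le\CH(F_0)$.
\end{lemma}

\begin{proof}
Let $\eta=\sum\eta_s$. Multiplying by $\log(F_s/\mu_s)$ gives, for $t>0$,
\[
\pa_t\int\eta\,dv+\na_x\cdot\int v\eta\,dv+D=E\cdot j .
\]
To justify this, replace $\log F$ by $\log(F+\theta)$ and let $\theta\to0$. Dominated convergence applies, because $|\na_vF|^2/F$ decays rapidly for a nonnegative Schwartz function.

Integrate against $\chi_R=e^{-|x|/R}$. As $\eta$ decays rapidly in $v$, splitting at $|v|=R^{1/2}$ gives
\[
\Big|\na\chi_R\cdot\int v\eta\,dv\Big|\le\chi_R\Big(R^{-1/2}\int\eta\,dv+CR^{-4}\Big).
\]
Apply Gronwall's inequality and let $R\to\infty$. By \eqref{amp}, $\int E\cdot j\,dx=-\frac12\frac d{dt}\|E\|_2^2$.
\end{proof}

Let $\de_0=\frac13\min_{s}\min_{|v|\le2}\mu_s$. In contrast with the spreading of mass in \cite{HST0}, the next lemma assumes no quantitative pointwise lower bound anywhere.

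\begin{lemma}\label{vac}
For $K>0$ and $0<\tau\le1$ there is $\ep>0$ such that $F\le K\vv^{-k}$ and $\CH(F_0)\le\ep$ imply $F\ge\de_0$ on $[\tau,T]\times\R^3\times B_1$.
\end{lemma}

\begin{proof}
By \eqref{L2H}, Lemma \ref{entropy} and \eqref{pot}, we have $\|f\|_{2,3}^2\lesssim\ep$ and $|E|\lesssim1$. Fix $s$ and $t_0\ge\tau$. By translation we work near $x=0$. Put $r_n=1+2^{-n}$ and
\begin{gather*}
\Omega_n'=(t_0-\tau r_n/2,t_0]\times B_{r_n},\qquad\Omega_n=\Omega_n'\times B_{r_n},\\
\Sigma_n=\{F_s<\de_0r_n\}\cap\Omega_n,\qquad Y_n=|\Sigma_n| .
\end{gather*}
Then $Y_0\lesssim\ep$. Let $g=(\de_0r_n-F_s)^+$ and $u=\zeta g^2$. Here the cutoff $0\le\zeta\le1$ equals $1$ on $\Omega_{n+1}$ and vanishes outside $\Omega_n$ for $t\le t_0$. Since $\na_v\cdot\beta\le0$,
\[
(\pa_t+v\cdot\na_x+\beta\cdot\na_v)g^2-\na_v\cdot(\FA\na_vg^2)+2\FA\na_vg\cdot\na_vg\le0 .
\]
The coefficients $\FA,\na_v\FA,\beta,\na_v\cdot\beta$ are bounded. Multiplying by $\zeta$, we get
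\[
(\pa_t+v\cdot\na_x)u+2\zeta\FA\na_vg\cdot\na_vg\le\sum_{|\gamma|\le2}\pa_v^\gamma S_\gamma,\qquad u+|S_\gamma|\le C^{n+1}\ind_{\Sigma_n}.
\]
Let $\langle u\rangle=\int u\,dv$. Integration and Lemma \ref{avg}, with $H^{1/6}(\R^3)\subset L^{9/4}$, give
\[
\sup_t\|\langle u\rangle\|_1+\iiint\zeta\FA\na_vg\cdot\na_vg+\int\|\langle u\rangle\|_{9/4}^2\,dt\le C^{n+1}Y_n .
\]
Since $\|\cdot\|_2^2\le\|\cdot\|_1^{1/5}\|\cdot\|_{9/4}^{9/5}$, it follows that $\iint\langle u\rangle^2dxdt\le C^{n+1}Y_n^{11/10}$.

Let $V$ be the set of $(t,x)\in\Omega'_{n+1}$ at which $F_s<\de_0/2$ on at least half of $B_1$. There $\langle u\rangle\gtrsim1$, so $|V|\le C^{n+1}Y_n^{11/10}$. On $\Omega'_{n+1}\setminus V$, Lemma \ref{coef} gives $\FA\gtrsim I$ for $|v|\le2$. Hence the integral of $|\na_vu|_2^2$ over this set is at most $C^{n+1}Y_n$. Nash's inequality $|u|_2^2\lesssim\langle u\rangle^{4/5}|\na_vu|_2^{6/5}$ and H\"older's inequality yield
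\[
\int_{\Omega_{n+1}}u^2\le C^{n+1}\big(Y_n^{11/10}+Y_n^{11/25}Y_n^{3/5}\big).
\]
On $\Sigma_{n+1}$ we have $u\ge4^{-n-1}\de_0^2$. Thus $Y_{n+1}\le C^{n+1}Y_n^{26/25}$, and $Y_n\to0$ if $\ep$ is small.
\end{proof}

Next we compare $F$ with a local Maxwellian at a fixed point $(t,x)$.

\begin{lemma}\label{locmax}
Suppose that $\de_0\ind_{B_1}\le F\le K\vv^{-k}$ and that $|f|_B$ is small in terms of $K$. Then
\[
\CR(f)\lesssim\sqrt D+|f|_B^2,\qquad|f|_1\lesssim\sqrt D+|f|_B,\qquad|j|^q\lesssim D+\rho^2
\]
for some $q=q(k)\in[2,3)$. One may take $q=2$, with a constant depending also on $\|F\|_{\infty,7}$.
\end{lemma}

\begin{proof}
We may assume that $5<k<6$. The left sides are bounded, so we may also assume that $d=\sqrt D$ is small. Take $b,c$ from Lemma \ref{desv}. Note that $F_sX_s=m_s^{-1}\na f_s+vf_s$. Testing $F_+(X_+-b-cv)$ against $\chi(v)(b+cv)$, with $0\le\chi\in C_c^\infty(B_1)$, gives $|b|+|c|\lesssim d+|f|_B$.

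Now apply \eqref{hardy} to $g=(F_s/\CM)^{1/2}$. We obtain Maxwellians $\CM_s=g_{0,s}^2\,\mu_se^{m_s(b\cdot v+c|v|^2/2)}$ with
\[
\int\vv^{-1}\big(\sqrt{F_s}-\sqrt{\CM_s}\big)^2dv\lesssim d^2 .
\]
Restricting this to $B_1$ shows that $|g_{0,s}-1|\lesssim d+|f|_B$. By Taylor's formula, $\CM_s=\mu_s+p_s+O((d+|f|_B)^2\mu_s^{1/4})$, where $p\in\CN$ has size $O(d+|f|_B)$. The Cauchy-Schwarz inequality gives $|F_s-\CM_s|_B+|F_s-\CM_s|_1\lesssim d$, since $\int\vv(F_s+\CM_s)\lesssim1$. This proves the first two bounds.

Both Maxwellians have mean velocity $b/(1-c)$, so their current is at most $C(|\rho|+d)$. For $R\ge1$,
\[
\int|v||F_s-\CM_s|\lesssim d\Big(\int_{B_R}\vv^{3-k}\Big)^{1/2}+R^{4-k}\lesssim dR^{(6-k)/2}+R^{4-k}.
\]
With $R=d^{-2/(k-2)}$ we get $|j|\lesssim|\rho|+d^{2/q}$, where $q=(k-2)/(k-4)$. Here $q<3$ because $k>5$. If $\|F\|_{\infty,7}$ is bounded, we take $R=\infty$ instead.
\end{proof}

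\begin{proposition}\label{apriori}
Let $K>0$ and $0<\tau\le1$. Suppose that $F\le K\vv^{-k}$ and $\CH(F_0)\le\ep$, with $\ep$ small in terms of $K$ and $\tau$. The following hold uniformly in $F$ and $T$.

(1) $F\ge\de_0\ind_{B_1}(v)$ for $t\ge\tau/2$.

(2) On $[\tau,T]\times\R^3\times B_R$, for each $R$, a H\"older norm of $F$ is bounded, and $\sup|f|\to0$ as $\ep\to0$.

(3) We have
\[
\int_\tau^T\Big(\|\rho\|_2^2+\|j\|_q^q+\|\pa_t\phi\|_\infty^3+\big\||f|_1\big\|_{L^2+L^6}^2\Big)dt\lesssim\ep .
\]
\end{proposition}

\begin{proof}
Part (1) is Lemma \ref{vac}. Part (2) follows from (H) and $\|f(t)\|_2^2\lesssim\ep$. For (3), let
\[
Z(t)^2=\int\nu|\hat f|_B^2\,d\xi+\|\rho\|_2^2 .
\]
Splitting at $|\xi|=1$ and using Sobolev's inequality, we get $\||f|_B\|_{L^2+L^6}+\|E\|_6\lesssim Z$. Apply Lemma \ref{macro} to $\hat f$, with $S$ the Fourier transform of $Q(F)-\frac emE\cdot\na_vf$, and integrate in $\xi$ and $t$. The form $\CR^2$ is Hermitian, so Plancherel's theorem applies to it. By \eqref{QD} and Lemmas \ref{entropy} and \ref{locmax},
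\[
\int_\tau^TZ^2\lesssim\ep+\int_\tau^T\big\|(|f|_B+|E|)|f|_B\big\|_2^2\lesssim\ep+\sup_{t\geq\tau}\big\||f|_B\big\|^2_{L^3\cap L^\infty}\int_\tau^TZ^2 .
\]
The supremum is small, by (2) and the $L^2$ bound. Hence $\int Z^2\lesssim\ep$. The rest follows from Lemma \ref{locmax}, since $\|\pa_t\phi\|_\infty^3\lesssim\|j\|_q^q$ by \eqref{amp} and \eqref{pot}.
\end{proof}

It remains to control large velocities.

\begin{lemma}\label{tail}
Suppose that $\de_0\ind_{B_1}\le F\le K\vv^{-k}$ and $2|e_s\phi|\le m_s$ on $[\tau,T]$. For each $l>0$ there are $R$ and $C$, depending only on $l$ and $K$, with the following property. If $\max(F,\mu)\le M'\vv^{-l}$ both at $t=\tau$ and for $|v|\le R$, then
\[
F(t)\le3^{l/2}M'\exp\Big(C\int_\tau^t\|\pa_t\phi\|_\infty^3\Big)\vv^{-l}.
\]
\end{lemma}

\begin{proof}
Let $H=2+|v|^2+2e_s\phi/m_s$, so that $\vv^2\le H\le3\vv^2$. The operator $v\cdot\na_x+\frac{e_s}{m_s}E\cdot\na_v$ annihilates $H$. For $W=3^{l/2}M'e^{\Lambda(t)}H^{-l/2}$ we compute
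\[
\frac{\CT_s^FW}{W}=\Lambda'-\frac{le_s\pa_t\phi}{m_sH}+\frac lH\big(\operatorname{tr}\FA+v\cdot(\na_v\cdot\FA)-v\cdot\FB\big)-l(l+2)\frac{\FA v\cdot v}{H^2}+\na_v\cdot\FB .
\]
Since $\operatorname{tr}\Phi(v)+v\cdot(\na\cdot\Phi)(v)=0$, \eqref{asym} gives $\operatorname{tr}\FA+v\cdot(\na_v\cdot\FA)=O(|v|^{-2})$. It also gives $-v\cdot\FB\ge\la|v|^{-1}-C|v|^{-2}$, as the densities are bounded below. The last two terms are $O(|v|^{-5})$. Thus for $|v|\ge R$, by Young's inequality,
\[
\frac{\CT^F_sW}W\ge\Lambda'-C\|\pa_t\phi\|_\infty|v|^{-2}+\la|v|^{-3}\ge\Lambda'-C\|\pa_t\phi\|_\infty^3 .
\]
Choose $\Lambda$ so that the right side vanishes and $\Lambda(\tau)=0$. Then $\{F_s>W\}\subset\{|v|>R\}$ and $(F_s-W)^+\le|f_s|$. Lemma \ref{energy} gives $F_s\le W$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\textit{Step 1. Global Regular Solutions.}
Assume first that $\mu/n\le F_0\le n\mu$ for some $n$. Let $\tau=T(M)$ and $K=8\cdot3^{k/2}M$. For small $\ep$, Theorem \ref{local} and \eqref{L2H} give a regular solution on $[0,\tau]$ with $F\le2M\vv^{-k}$. Suppose that it extends to a regular solution on $[0,T]$ with $F\le K\vv^{-k}$.

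Take $R$ from Lemma \ref{tail}, with $l=k$. If $\ep$ is small in terms of $k$ and $M$ only, Proposition \ref{apriori} gives $|f|\le M\langle R\rangle^{-k}$ for $|v|\le R$ and $t\ge\tau$. It also makes the exponential in Lemma \ref{tail} at most $2$. Moreover $\|\phi\|_\infty\lesssim\ep^{1/3}$ by \eqref{pot}. Lemma \ref{tail} with $M'=2M$ therefore gives $F\le\frac K2\vv^{-k}$ on $[0,T]$.

Also $F(T)\ge\de_0\ind_{B_1}$ and $\|f(T)\|_{2,3}+\|E(T)\|_2\le1$. So Theorem \ref{local} extends the solution by the fixed time $T(K/2)$, with $F\le K\vv^{-k}$. By induction it is global and satisfies \eqref{bound}.

\medskip
\textit{Step 2. General Data.}
Let $F_0^n=(1-\frac1n)\min(F_0,n\mu)+\frac1n\mu$. By monotonicity and convexity, this does not increase $\eta_s$. The removed part $(F_0-n\mu)^+$ has $L^1$ norm $O(1/\log n)$ and bounded density. Its charge thus tends to zero in $L^{6/5}$, and its field in $L^2$. Hence $\limsup\CH(F_0^n)\le\CH(F_0)$. After halving $\ep$, Step 1 gives global solutions $F^n$ for large $n$.

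Along a subsequence, $F^n(t)\to F(t)$ weakly-$*$ for every $t$. Let $\varphi\in C_c^\infty((0,\infty)\times\R^6)$. By Lemma \ref{avg}, the averages $\int\varphi F^ndv$ are bounded in $L^2_tH^{1/6}_x$. Their time derivatives are bounded in $L^2_tH^{-1}_x$, so they converge strongly. Together with the uniform bounds, this shows that $\FA[F^n]$, $\na_v\FA[F^n]$ and $\beta[F^n]$ converge in $L^1_{\rm loc}$. Hence $F$ is a weak solution, and \eqref{bound} holds by lower semicontinuity.

The conclusions of Proposition \ref{apriori} pass to the limit. In particular, $\sup_y\int_{|x-y|<1}|f|_1\,dx$ is square integrable on $[\tau,\infty)$, and $f$ is uniformly continuous there for bounded $v$. So $f\to0$ uniformly for bounded $v$. With \eqref{bound} and \eqref{pot} this gives \eqref{conv}.

In part (1), we have $F^n\ge\min(\de/2,\de_0)$ for $|v|\le1/2$ and all $t$. Lemma \ref{energy} then bounds $\na_vF^n$ in $L^2_{\rm loc}$, so $F$ is an energy solution. Theorem \ref{unique}, applied at the last time up to which another energy solution agrees with $F$, gives uniqueness.

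In part (2), Theorem \ref{local} and Lemma \ref{tail} bound every $\|F^n(t)\|_{\infty,l}$ uniformly in $n$ and $t$. Proposition \ref{reg}, applied from time $\tau/2$, gives the claim. By \eqref{L2H} and Proposition \ref{apriori} with $q=2$ we also have
\begin{equation}\label{unif}
\sup_t\|f(t)\|_{2,l}<\infty\quad\text{for all }l,\qquad \rho,j\in L^2([1,\infty)\times\R^3).
\end{equation}

\medskip
\textit{Step 3. Decay Rates.}
The pair $U=(f,E)$ satisfies $\pa_t\hat U=\CL_\xi\hat U+(\hat\Gamma,0)$, where
\[
\Gamma_s=\na_v\cdot(\FA_s[f]\na_vf_s-\beta_s[f]f_s).
\]
Both $\hat U$ and $(\hat\Gamma,0)$ are admissible. By the conservation laws for collisions, $\Gamma$ carries no mass, momentum $\rho E$ and energy $j\cdot E$. So $|\FP\Gamma|_2\lesssim(|\rho|+|j|)|E|$.

We first cross the initial layer. By \eqref{L2coef}, \eqref{unif} and $L^{3/2}_v\subset H^{-1}_v$, the function $\vv^l\Gamma$ is bounded in $L^1_xH^{-2}_v$ for $t\ge0$. Also $|\hat f_0(\xi)|_{2,l}\lesssim1$ and $|\hat E_0|=|\hat\rho_0|/|\xi|$. Fix $T\ge1$, and let $g(\xi)$ be the norm of $|\hat U(\cdot,\xi)|_*$ in $L^2(0,T+1)$. Then $g\in L^2$ by \eqref{unif}. For $|\xi|\le1$, Lemma \ref{rough} gives $|\xi|g\le C_T(|\xi|+|\hat\rho_0|)$. Hence, for $t\le T+1$,
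\begin{equation}\label{Pf}
\FP\hat f(t)=\FP\hat f_0+\int_0^t\FP\hat\Gamma\,dt'+O_T(|\xi|+|\hat\rho_0|).
\end{equation}

For each $\xi$ choose $t_\xi\in[T,T+1]$ with $|\hat U(t_\xi)|_*\le g$. For $t\ge T+1$,
\begin{equation}\label{D}
\hat U(t)=e^{(t-t_\xi)\CL_\xi}\hat U(t_\xi)+\int_{t_\xi}^te^{(t-t')\CL_\xi}(\hat\Gamma(t'),0)\,dt' .
\end{equation}
Put $V_0=|\hat U|_{2,l}$, $V_1=|\hat U^\perp|_{2,l}$, $V_2=|\om\cdot\hat j|$, and $k_i(t)=\ind_{|\xi|\le1}|\xi|^i(1+|\xi|^2t)^{-N}$. Theorem \ref{lin} gives, with $C$ independent of $T$,
\begin{multline}\label{V}
V_i(t)\le C_T\big(t^{-N}g+k_i(t)\big)\\
+C\int_T^t\Big\{\big((1+t-t')^{-N}+k_{i+1}(t-t')\big)|\hat\Gamma|_*+k_i(t-t')|\FP\hat\Gamma|_2\Big\}dt' .
\end{multline}
Note that $\|k_i(t)\|_{L^r_\xi}\lesssim(1+t)^{-i/2-3/(2r)}$.

Partition $\R^3_x$ into unit cubes $\square$, and set
\[
y=\|f\|_{2,l}+\|E\|_2,\qquad z_\square=\|f\|_{L^2(\square\times\R^3)}+\|E\|_{L^2(\square)},\qquad z=\sup_\square z_\square .
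\]
By part (2) and interpolation, $E$ and every weighted derivative of $f$ are $O(z_\square^{1-\theta/2})$ on $\square$, for $t\ge1$ and any small $\theta>0$. Let $\Gamma_p$ be the $L^p_x$ norm of $|\Gamma|_*$. Summing over cubes gives
\[
\Gamma_p\lesssim y^{2/p}z^{2-2/p-\theta},\qquad1<p\le2 .
\]
Take the $L^2_\xi$ norm in \eqref{V} with $i=0$, using the Hausdorff-Young inequality with $p=10/9$ in the term with $k_1$. As $y$ is bounded, we obtain for $t\ge T$
\[
y(t)\le C_Tt^{-3/4}+C\int_T^t\Big\{\frac{z^{1/10}}{(1+t-t')^{11/10}}+\frac{\|\rho\|_2+\|j\|_2}{(1+t-t')^{3/4}}\Big\}y(t')\,dt' .
\]
By the Cauchy-Schwarz inequality the integral is at most
\[
Ct^{-3/4}\Big(\sup_{t'\ge T}z^{1/10}+\|(\rho,j)\|_{L^2([T,\infty)\times\R^3)}\Big)\sup_{T\le t'\le t}(t')^{3/4}y(t').
\]
The bracket is small for large $T$, by \eqref{conv} and \eqref{unif}. Therefore $y\lesssim t^{-3/4}$.

Consequently $\Gamma_{3/2}+\|\FP\Gamma\|_1$ is integrable in time. We use these two norms in \eqref{V} for $t'\le t/2$, and $G(t)=\sup_{[t/2,t]}\Gamma_2$ for $t'\ge t/2$. For large $t$, with norms over $|\xi|\le1$ unless indicated,
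\begin{gather*}
\|V_0\|_{L^1}\lesssim t^{-3/2}+t^{1/4}G,\qquad\|V_1\|_{L^2}\lesssim t^{-5/4}+t^{1/2}G,\\
\|V_1\|_{L^1}+\big\||\xi|^{-1}V_2\big\|_{L^1}\lesssim t^{-2}+G,\qquad\|V_0\|_{L^2(|\xi|\ge1)}\lesssim t^{-3}+G .
\end{gather*}
In particular $z\lesssim t^{-3/2}+t^{-1/2}\sup_{[t/2,t]}z^{1-\theta}$. Starting from $z\lesssim t^{-3/4}$, two iterations give $z\lesssim t^{-3/2}$. Then $G\lesssim t^{-11/5}$.

The parts of $f$, $E$ and $j$ with $|\xi|\ge1$ are thus $O(t^{-11/5})$ in $L^2_x$. All their $x$ derivatives are bounded, so they are $O(t^{-2})$ in $L^\infty_x$. By \eqref{pot} the same holds for $\pa_t\phi$. Since $|\widehat{\pa_t\phi}|=|\xi|^{-1}V_2$, this proves \eqref{ratef} and \eqref{rateE}.

In the symmetric case the system is invariant under $(f_+,f_-,E)\mapsto(f_-,f_+,-E)$. The odd part of $\Gamma$ is therefore bilinear in the even and odd parts of $U$. Let $y_o=\|f_+-f_-\|_{2,l}+\|E\|_2$. The same interpolation and \eqref{fast} give
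\[
y_o(t)\lesssim t^{-N}+\int_1^t(1+t-t')^{-N}(y\,y_o)^{1-\theta}dt'
\]
for all $N$ and small $\theta$. So $y_o\lesssim t^{-a}$ implies $y_o\lesssim t^{-a-1/2}$. With \eqref{pot}, this completes part (3).

\medskip
\textit{Step 4. Lower Bounds.}
In part (4) we have $\hat\rho_0(\xi)\to0$ as $\xi\to0$. Hence $|\xi|g\to0$. By \eqref{Pf}, $\FP\hat f(t,\xi)$ tends to a real element $p(t)\in\CN$ with $a_\pm=0$, uniformly for $t\le T+1$. Since $\int j\cdot E=-\frac12\frac d{dt}\|E\|_2^2$, its last coordinate is given by
\[
3\bar n\,c(t)=\sum_s\iint m_s|v|^2f_{0,s}+\|E_0\|_2^2-\|E(t)\|_2^2 .
\]
As $\FP\Gamma$ is integrable, $p(t)$ converges as $t\to\infty$ to some $p_\infty$, and $c_\infty\neq0$.

The coordinates of $P(t)=e^{-it\FP\xi\cdot v}p_\infty$ satisfy $a_+=a_-=a$ and the acoustic system
\[
\dot a=-i\xi\cdot b,\qquad \bar m\,\dot b=-i\xi\,\bar n(a+c),\qquad\dot c=-\tfrac23i\xi\cdot b .
\]
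With $\varsigma^2=5\bar n/(3\bar m)$, this gives $c=c_\infty+\frac23a$ and $\re a=-\frac35c_\infty(1-\cos\varsigma|\xi|t)$. Therefore
\[
\re\Upsilon(P(t))=c_\infty\Big\{\kappa_0-\tfrac35\big(\kappa_++\kappa_-+\tfrac23\kappa_0\big)(1-\cos\varsigma|\xi|t)\Big\}.
\]
If $m_+\ne m_-$, this periodic function of $|\xi|t$ is not identically zero.

Now work on $\Omega_t=\{|\xi|\le\de t^{-1/2}\}$, with $\de$ small. Take $T$ large in terms of $\de$, and then let $t\to\infty$. Denote the first term in \eqref{D} by $(u^1,E^1)$. Its data satisfy $J\le|p_\infty|_2+1$, and \eqref{euler} gives $\FP u^1=P(t)+O(\de^2)$. On $\Omega_t$ the variable $|\xi|t$ runs through an unbounded number of periods. So \eqref{low} yields
\[
\|\FP u^1\|_{L^2(\Omega_t)}\ge(\la-C\de^2)\de^{3/2}t^{-3/4},\qquad\|E^1\|_{L^2(\Omega_t)}\ge(\la-C\de^2)\de^{5/2}t^{-5/4},
\]
the second if $m_+\ne m_-$. Here $\la$ and $C$ do not depend on $\de$ or $T$.

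By Step 3, the integral in \eqref{D} contributes to these two norms at most $t^{-3/4}$ and $t^{-5/4}$, respectively, times
\[
C\int_T^\infty(\Gamma_{3/2}+\|\FP\Gamma\|_1)\,dt'+o(1).
\]
Fix $\de$ small and then $T$ large. Since $\|f^\perp\|_2\lesssim t^{-5/4}$, part (4) follows. \qed

\appendix
\section{Velocity averages over short time intervals}\label{app}

We follow the Fourier method of Bouchut and Desvillettes \cite{BD}, keeping track of the length of the time interval.

\begin{lemma}\label{avg}
Let $T\le1$, $u(0)=0$ and $(\pa_t+v\cdot\na_x)u=\sum_{|\gamma|\le2}\pa_v^\gamma S_\gamma$ on $(0,T)\times\R^6$. Put $\langle u\rangle=\int u\,dv$ and $\mathsf S=\int_0^T(\|u\|_{2,2}^2+\sum\|S_\gamma\|_{2,2}^2)\,dt$. Then
\[
\int_0^T\|\langle u\rangle\|_2^2\,dt\lesssim T^{1/2}\,\mathsf S,\qquad\int_0^T\|\langle u\rangle\|_{H^{1/6}}^2\,dt\lesssim\mathsf S .
\]
If $u\ge0$, if $u$ and the $S_\gamma$ have compact support, and if only ``$\le$'' holds in the equation, then still $\int_0^T\|\langle u\rangle\|_{9/4}^2\,dt\lesssim\mathsf S$.
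\end{lemma}

\begin{proof}
Subtract $\Delta_vu$ from both sides, and include this term among the $S_\gamma$ on the right. Let $\tilde S_\gamma$ be the Fourier transform in $(x,v)$. Solving the resulting Kolmogorov equation gives
\[
\widehat{\langle u\rangle}(t,\xi)=\sum_\gamma\int_0^te^{-|\xi|^2\tau^3/3}(i\tau\xi)^\gamma\tilde S_\gamma(t-\tau,\xi,\tau\xi)\,d\tau .
\]
Functions in $H^2(\R^3)$ are bounded and have $L^2$ traces on lines. Hence
\[
\int_0^T|\tilde S_\gamma(t',\xi,\tau\xi)|^2d\tau\lesssim\min(T,|\xi|^{-1})\,|\hat S_\gamma(t',\xi)|_{2,2}^2 .
\]
By the Cauchy-Schwarz inequality, $\int_0^T|\widehat{\langle u\rangle}|^2dt\lesssim m(\xi)\sum_\gamma\int_0^T|\hat S_\gamma|_{2,2}^2\,dt$, where
\[
m(\xi)=\min(T,|\xi|^{-1})\int_0^T(1+\tau^4|\xi|^4)e^{-2|\xi|^2\tau^3/3}d\tau .
\]
Extending the integral to infinity gives $m\lesssim|\xi|^{-1/3}$ for $|\xi|\ge1$. Writing $\tau^4|\xi|^3=\tau^{-1/2}(|\xi|^2\tau^3)^{3/2}$ gives $m\lesssim T^{1/2}$ for all $\xi$. This proves both bounds.

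The Kolmogorov kernel is positive. So a nonnegative subsolution lies below the solution with the same right side, whose average we have just bounded in $L^2_tH^{1/6}_x\subset L^2_tL^{9/4}_x$.
\end{proof}

\end{document}
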